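\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\kp}{\mathbb{K}}
\newcommand{\lp}{\mathbb{L}}
\newcommand{\op}{\mathbb{O}}
\newcommand{\zp}{\mathbb{Z}}
\newcommand{\qp}{\mathbb{Q}}
\newcommand{\fp}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\vl}{v_\lambda}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}
\newcommand{\rmd}{\mathbin{\mathrm{rem}}}
\newcommand{\quo}{\mathbin{\mathrm{quo}}}

\title{A short proof of convex-dense bivariate factorization over any field}
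\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weimann showed that a non degenerate polynomial $F\in\kp[x,y]$ can be factored with $\Ot(rV)+\Oc(r^{\omega-1}V)$ operations plus univariate factorizations, where $V$ is the area of its Newton polygon and $r$ is the lower lattice length. This holds in zero or large characteristic, and a second argument gives a similar bound over finite fields. We give one short proof of the first bound over every field. A resultant estimate shows that each doubling of the lifting precision halves an upper bound for the number of undecided recombination vectors. This replaces the residue criterion, the divisibility test and the Niederreiter operator of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The fastest known deterministic methods for factoring $F\in\kp[x,y]$ lift a univariate factorization to power series in $x$, and then recombine the lifted factors by linear algebra. Lecerf \cite{Le} obtained in this way the cost $\Oc(d_xd_y^\omega)$ in bidegree $(d_x,d_y)$. Berthomieu and Lecerf \cite{BL} used monomial changes of variables to replace the size $d_xd_y$ by the area of the Newton polygon. For non degenerate polynomials, Weimann \cite{We25} further reduced the number of unknowns to a lattice length read on the boundary of this polygon.

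In \cite{Le,We17,We25}, the recombination step tests whether certain residues are constant. In zero or large characteristic this is done by differentiating them. In small characteristic it requires additional equations over the prime field, so that the bounds are stated for finite fields only. In this note we prove the main theorem of \cite{We25} without residues, by an argument in which the characteristic plays no role.

\subsubsection*{Complexity model.}
As in \cite{We25}, only operations in $\kp$ are counted, and $\Ot$ hides logarithmic factors. We use two standard facts. Products, divisions and extended gcds of univariate polynomials of degree $n$, and inverses of series at order $n$, cost $\Ot(n)$ \cite[Chapters 8, 9, 11]{GG}. The reduced row echelon form of an $n\times N$ matrix with $n\le N$ costs $\Oc(n^{\omega-1}N)$ \cite[Chapter 2]{St}, where $\omega$ is a feasible exponent for matrix multiplication. We take $2<\omega\le3$. For $\omega=2$, logarithmic factors appear in the linear algebra and are absorbed by the term $\Ot(rV)$ below.

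\subsection{Convex-dense factorization in any characteristic}
We draw the monomial $x^by^a$ at the point $(a,b)$. The Newton polygon $N(F)$ is the convex hull of the support of $F$, and $V$ is its area. We suppose $V>0$, since otherwise $F$ is essentially univariate. The lower boundary $\Lambda(F)$ consists of the edges whose inward normal has positive second coordinate, and $r$ is the sum of their lattice lengths. For an edge $E$, we write $F_E$ for the sum of the terms of $F$ lying on $E$.

\begin{defi}[\cite{We25}]
The polynomial $F$ is \emph{non degenerate} if, for each edge $E$ of $\Lambda(F)$, the quotient of $F_E$ by its largest power of $y$ is separable in $y$.
\end{defi}

\begin{thm}\label{thm:main}
Let $\kp$ be any field. A deterministic algorithm computes the content in $\kp[x]$ and the irreducible factors of positive $y$-degree of a non degenerate $F\in\kp[x,y]$ with
$$\Ot(rV)+\Oc(r^{\omega-1}V)$$
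operations in $\kp$, plus univariate factorizations over $\kp$ of total degree $r$. If $\kp=\fp_{p^k}$, these operations amount to $\Ot(kr^{\omega-1}V)$ operations in $\fp_p$.
\end{thm}

This contains both cases of \cite[Theorem 1]{We25}. It also removes the hypothesis made there for the first bound, namely that the characteristic is $0$ or at least $4V$.

\begin{rem}
For $F$ primitive in $y$, which is the standing assumption of \cite[Section 3]{We25}, the output is the complete factorization. Otherwise the content must be passed to the univariate routine as well. No algorithm avoids this, since $c(x)(1+y)$ has $r=1$ for every nonzero $c\in\kp[x]$.
\end{rem}

\subsection{Valuated analytic factorization}
Let $\lp=\kp((x))$ and $\lambda\in\qp$. The \emph{$\lambda$-weight} of $x^by^a$ is $b+\lambda a$. For nonzero $A\in\lp[y]$, let $\vl(A)$ be the least weight of a term, and let $\In_\lambda A$ be the sum of the terms of that weight. Then $\vl$ is a valuation and $\In_\lambda$ is multiplicative. We say that $A$ is \emph{known with $\lambda$-precision $\sigma$} if its terms of weight at most $\vl(A)+\sigma$ are known.

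The boundary $\Lambda(F)$ is also defined for $F\in\lp[y]$. If its edge $E$ has slope $-\lambda$, with $\lambda=m/q$ in lowest terms, then $F_E=\In_\lambda F$ is a single term times $g_E(y^q/x^m)$. Here $g_E\in\kp[z]$ is monic, $g_E(0)\neq0$, and $\deg g_E$ is the lattice length of $E$. The $g_E$ are the only univariate polynomials that we factor.

\begin{thm}\label{thm:lift}
Let $F\in\lp[y]$ be monic of degree $d$, not divisible by $y$, with all $g_E$ squarefree. Suppose that the $\lambda_0$-weight varies by at most $h$ along $\Lambda(F)$, and let $\sigma\ge h\ge1$. Given the factorizations of the $g_E$, and $F$ with $\lambda_0$-precision $\sigma+4h\log_2d$, we can compute the monic irreducible factors of $F$ with $\lambda_0$-precision $\sigma$ in $\Ot(d\sigma)$ operations.
\end{thm}

This is a variant of \cite[Theorem 2]{We25}. We accept a small loss of precision at each level of the recursion, and in return need only one comparison between valuations.

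\subsection{Main lines of the proof of Theorem \ref{thm:main}}
Let $d=\deg_yF$, and let $s\le r$ be the number of factors of $F$ in $\lp[y]$.

$\bullet$ We enclose $N(F)$ in a slanted strip of height $h=4V/d$, and lift the $s$ factors to precision $\Oc(sh)$. This is about $s$ times the precision used in \cite{We25}, but the cost $\Ot(sV)$ is within the stated bound.

$\bullet$ We ask that a linear combination of logarithmic derivatives have no term above the strip, up to precision $2ht$. A resultant shows that all but $2s/t$ vectors of the echelon basis of the solutions already describe true factors.

$\bullet$ We double $t$ and test only the undecided vectors. Each round involves $\Oc(s/t)$ vectors and $\Oc(tV)$ equations, so the cost of the linear algebra is a geometric series.

The strip, and the idea of lifting recursively with varying slopes, are due to Weimann \cite{We25}. The Newton iteration of Section \ref{ssec:hensel} is the one studied by Caruso, Roe and Vaccon \cite{CRV}.

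Logarithmic derivatives and the resultant argument come from Belabas, van Hoeij, Kl\"uners and Steel \cite{BHKS}. They prove that a precision of order $d_xd_y$ leaves no false solution, and they observe that the valuation of the resultant grows with the degree of the local factors involved. They also advise raising the precision gradually in practice; a gradual strategy over $\zp$ is analysed in \cite{HN}. What we add is a bound on the solution space at every intermediate precision (Proposition \ref{prop:key} and Corollary \ref{cor:basis}), for which we know no earlier reference.

\subsection{Organisation of the paper}
Theorem \ref{thm:lift} is proved in Section \ref{sec:lift}, and Theorem \ref{thm:main} in Section \ref{sec:facto}. No result of \cite{Le,We17,We25} is used.

\section{Fast $\vl$-adic lifting}\label{sec:lift}

\subsection{Fast arithmetic along a slope}
Let $\lambda=m/q$ in lowest terms and $\op=\kp[[x^{1/q}]]$. For nonzero $A\in\lp[y]$, set
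$$A^\flat=x^{-\vl(A)}A(x,x^\lambda y)\in\op[y],\qquad \bar A=(\In_\lambda A)(1,y)\in\kp[y].$$
Both maps are multiplicative, and $\bar A$ is the reduction of $A^\flat$ modulo $x^{1/q}$. Knowing $A$ with $\lambda$-precision $\sigma$ means knowing $\vl(A)$, and $A^\flat$ up to $x^\sigma$.

We call $P\in\op[y]$ \emph{$\lambda$-sparse of class $\gamma$} if $e-\lambda a\equiv\gamma \pmod\zp$ for all its terms $x^ey^a$. For instance, $A^\flat$ is $\lambda$-sparse. Classes add under multiplication. In a division by a monic $\lambda$-sparse polynomial, the quotient is $\lambda$-sparse and the remainder keeps the class of the dividend.

\begin{lem}\label{lem:arith}
Let $P,Q\in\op[y]$ be $\lambda$-sparse of degree at most $n$, with $n,\sigma\ge1$. Up to $x^\sigma$, we can compute $PQ$ in $\Ot(n\sigma)$ operations, and likewise $P\quo Q$ and $P\rmd Q$ if $Q$ is monic.
\end{lem}

\begin{proof}
After truncation and rescaling, we must multiply two elements of $\kp[x^{\pm1}][y]$, each with weights in an interval of length $\sigma$. Choose a power of two $N\in(2n,4n]$ and an odd integer $c$ with $|c-N\lambda|\le1$. Substitute $x=z^N$ and $y=z^c$. The exponent $Nb+ca$ determines $a$ modulo $N$, so the product can be read from its image. Since
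$$Nb+ca=N(b+\lambda a)+(c-N\lambda)a,$$
the exponents in the image of each factor lie in an interval of length $N\sigma+n$. One univariate product of degree $\Oc(n\sigma)$ is thus enough.

Fast division \cite[Section 9.1]{GG} inverts the reversal $Q^*$ of $Q$ modulo $y^{n+1}$, by $\Oc(\log n)$ steps $X\gets2X-X^2Q^*$ from $X=1$. It then performs two more products. Reversal turns $\lambda$-sparse polynomials into $(-\lambda)$-sparse ones. As $Q^*$ has constant term $1$, it has class $0$, and so do all the iterates. Hence the first part applies to every product.
\end{proof}

\subsection{A $\vl$-adic Hensel lemma}\label{ssec:hensel}

\begin{prop}\label{prop:hensel}
Let $A=BC\in\lp[y]$ have degree $n\ge q$. Suppose that $B$ is monic with $\vl(B)=\lambda\deg B$, and that $\bar B$ and $\bar C$ are coprime. Given $\bar B$, and $A$ with $\lambda$-precision $\sigma\ge1$, we can compute $B$ and $C$ with $\lambda$-precision $\sigma$ in $\Ot(n\sigma)$ operations.
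\end{prop}

\begin{proof}
Replace $A,B,C$ by $A^\flat,B^\flat,C^\flat$; then $B$ is still monic. Since $\bar B$ and $\bar C$ are coprime, $C$ has an inverse $U\in\op[y]$ modulo $B$, with $\deg U<\deg B$. It is the rescaling of the corresponding inverse in $\lp[y]$, so it is $\lambda$-sparse, of class opposite to that of $C$. An extended gcd of $\bar B$ and $\bar A/\bar B$ gives $U$ modulo $x^{1/q}$.

Let $B_0$ and $U_0$ be the truncations of $B$ and $U$ modulo a power $\pi$ of $x^{1/q}$. We claim that, modulo $\pi^2$,
$$B\equiv B_0+(U_0A\rmd B_0),\qquad C\equiv A\quo B,\qquad U\equiv(2U_0-U_0^2C)\rmd B.$$
Indeed, $U_0C-1\in(\pi,B_0)$ and $B-B_0\in(\pi)$. Modulo $(\pi^2,B_0)$ we therefore have $U_0A\equiv U_0C(B-B_0)\equiv B-B_0$, which gives the first formula. The second is clear. The third follows from $U-2U_0+U_0^2C\equiv C(U-U_0)^2 \pmod B$.

We apply these formulas $\Oc(\log(2q\sigma))$ times, always discarding the terms beyond $x^\sigma$. Each step consists of a bounded number of operations covered by Lemma \ref{lem:arith}.
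\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
The shape of the factors is classical \cite{Ore}.

\begin{lem}\label{lem:ore}
Let $F\in\lp[y]$ be not divisible by $y$, with all $g_E$ squarefree. Then $F$ is squarefree, and its monic irreducible factors $\F_1,\dots,\F_s$ correspond bijectively to the pairs $(E_i,g_i)$, where $E_i$ is an edge of $\Lambda(F)$ and $g_i$ is a monic irreducible factor of $g_{E_i}$. If $E_i$ has slope $-\lambda_i=-m/q$, then $\F_i$ has degree $d_i=q\deg g_i$, the boundary $\Lambda(\F_i)$ is a segment of slope $-\lambda_i$, and
$$\In_{\lambda_i}\F_i=x^{m\deg g_i}\,g_i(y^q/x^m).$$
\end{lem}

\begin{proof}
The valuation of $\lp$ extends uniquely to an algebraic closure. So the roots $\eta$ of an irreducible factor $P$ of $F$ have a common valuation $\lambda=m/q$, and the residue classes of the conjugate units $\eta^q/x^m$ have a common minimal polynomial $g$ over $\kp$. Thus $\Lambda(P)$ is a segment of slope $-\lambda$, and $\In_\lambda P$ is a single term times a power of $g(y^q/x^m)$. For $\lambda'\ne\lambda$, the form $\In_{\lambda'}P$ is a single term. The lemma follows because initial forms multiply and the $g_E$ are squarefree.
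\end{proof}

We order the factors so that $\lambda_1\ge\dots\ge\lambda_s$. For a set of indices $I$, write
$$A_I=\prod_{i\in I}\F_i,\qquad d(I)=\sum_{i\in I}d_i.$$

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $I$ be an interval of at least two indices and let $n=d(I)$. Choose a median $j\in I$, so that $I_-=\{i\in I: i<j\}$ and $I_+=\{i\in I:i>j\}$ satisfy $d(I_\pm)\le n/2$. Put $\lambda=\lambda_j=m/q$. Then
\begin{equation}\label{eq:median}
n\,|\lambda-\lambda_0|\le2h.
\end{equation}
To see this, note that $\Lambda(F)$ is made of translates of $\Lambda(\F_1),\dots,\Lambda(\F_s)$, in this order. The $\lambda_0$-weight changes by $d_i(\lambda_0-\lambda_i)$ along the $i$th piece. If $\lambda\ge\lambda_0$, it drops by at least $(n/2)(\lambda-\lambda_0)$ along the pieces indexed by $I_-\cup\{j\}$. If $\lambda\le\lambda_0$, it rises by at least $(n/2)(\lambda_0-\lambda)$ along those indexed by $\{j\}\cup I_+$. This proves \eqref{eq:median}.

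For a nonzero polynomial of degree at most $n$, the difference $\vl-v_{\lambda_0}$ lies between $0$ and $n(\lambda-\lambda_0)$. Apply this to a polynomial and to its truncation error. By \eqref{eq:median}, passing from $\lambda_0$-precision to $\lambda$-precision, or back, loses at most $2h$.

With respect to $\lambda$, the reduction $\bar\F_i$ equals $y^{d_i}$, $g_i(y^q)$ or $g_i(0)$, according as $\lambda_i$ is greater than, equal to or less than $\lambda$. In the first two cases $\vl(\F_i)=\lambda d_i$. Moreover $q\le d_j$. So Proposition \ref{prop:hensel} applies to $A_I=A_{I_-}\cdot(\F_jA_{I_+})$, and then to $\F_j\cdot A_{I_+}$. The required reductions are products of known univariate polynomials.

Hence, from $A_I$ with $\lambda_0$-precision $\tau+4h$, where $\tau\ge h$, we obtain $A_{I_-}$, $\F_j$ and $A_{I_+}$ with $\lambda_0$-precision $\tau$, in $\Ot(n\tau)$ operations. We start from $I=\{1,\dots,s\}$ and recurse on $I_-$ and $I_+$. There are at most $\log_2d$ levels of splitting, and the degrees on each level sum to at most $d$.
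\end{proof}

\section{Application to convex-dense factorization}\label{sec:facto}

\subsection{Choice of coordinates and slope}
It is enough to factor $F$ in $\kp[x^{\pm1},y^{\pm1}]$. There we may multiply by monomials and let $SL_2(\zp)$ act on the exponents. The purpose of the next lemma is to deal with very thin polygons, whose width can be much larger than $V$.

\begin{lem}\label{lem:coord}
Without changing $V$, $r$ or the $g_E$, we may assume that $F\in\kp[x^{\pm1}][y]$ is not divisible by $y$, has degree $d$ and leading coefficient $u$, and that for some derivation $\theta=\alpha x\partial_x+\beta y\partial_y$ with $\alpha,\beta\in\zp$:
\begin{enumerate}[{\rm(H1)}]
\item $d\le4V$;
\item $F_E$ and $\theta F_E$ are coprime in $\kp[x^{\pm1},y^{\pm1}]$ for each lower edge $E$;
\item $\theta c\in\kp c$ for each divisor $c$ of $u$ in $\kp[x^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
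Start with $\theta=y\partial_y$, for which (H3) is trivial. Write $F_E=y^af$ with $y\nmid f$. A common irreducible factor of $F_E$ and $\theta F_E$ divides $f$ and $\partial_yf$. It involves $y$, because the coefficients of $f$ are single terms. So (H2) follows from non degeneracy. Multiplying $F$ by a monomial preserves (H2).

If a primitive integral linear form $\ell$ is constant on an edge, then the width of $N(F)$ along $\ell$ is at most $2V$: consider the triangle spanned by that edge and a farthest vertex. So we are done if $N(F)$ has a vertical edge.

Otherwise, orient the edges counterclockwise. The lower edges are those along which the first coordinate increases. The linear forms that have the same sign as the first coordinate on every edge vector make up an open sector of angle less than $\pi$. Its two boundary rays are spanned by primitive forms $\ell_1,\ell_2$, each constant on some edge. The primitive form $\ell$ on the ray of $\ell_1+\ell_2$ lies in the sector, and the width along $\ell$ is at most $4V$.

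Apply a matrix of $SL_2(\zp)$ with first row $\ell$, and transport $\theta$ accordingly. The lower edges and (H2) are preserved, and (H1) holds. There is still no vertical edge, so $u$ is a single term and (H3) holds.
\end{proof}

Coordinates are changed only when there is no vertical edge, and then the content is a single term both before and after the change. By (H2), the $g_E$ are squarefree. Note that $\theta$ acts on $\lp[y]$ by multiplying each monomial by a scalar.

Choose $\lambda_0$ so that a leftmost and a rightmost vertex of $N(F)$ have the same $\lambda_0$-weight. From now on, weights, precisions and $A^\flat$ refer to $\lambda_0$, and $v=v_{\lambda_0}$. For nonzero $A\in\kp[x^{\pm1}][y]$, let $v^+(A)$ be the largest weight of a term and let $\hgt A=v^+(A)-v(A)$. Both are additive under products.

The chord joining the two chosen vertices spans one triangle with a vertex of least weight and another with a vertex of largest weight. These lie on opposite sides of the chord and have total area $d\hgt(F)/2\le V$. Setting $h=4V/d$, we get
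\begin{equation}\label{eq:strip}
\hgt F\le h,\qquad h\ge1,\qquad dh=4V.
\end{equation}

\subsection{The recombination problem}
By Lemma \ref{lem:ore}, $F=u\F_1\cdots\F_s$ with $s\le r\le d$. The irreducible factors of $F$ of positive degree in $\kp[x^{\pm1}][y]$ are polynomials $F_J=\lc(F_J)A_J$, where $J$ runs over a partition of $\{1,\dots,s\}$. We call the parts $J$ \emph{blocks}, and write $e_J\in\kp^s$ for their indicator vectors. For $\mu\in\kp^s$, set
$$S(\mu)=\sum_{i=1}^s\mu_i\,\frac F{\F_i}\,\theta\F_i\ \in\lp[y].$$
It satisfies $\deg S(\mu)\le d$ and $v(S(\mu))\ge v(F)$.

\begin{defi}
For $t\ge2$, let $W_t\subset\kp^s$ be the space of those $\mu$ for which $S(\mu)$ has no term of weight in $\big(v(F)+h,\ v(F)+2ht\big]$.
\end{defi}

The spaces $W_t$ decrease with $t$, and they all contain every $e_J$. Indeed, with $c=\lc(F_J)$,
$$S(e_J)=F\,\frac{\theta A_J}{A_J}=\frac F{F_J}\,\theta F_J-\frac{\theta c}c\,F.$$
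By (H3), this is a Laurent polynomial whose weights are at most $v^+(F)\le v(F)+h$.

\subsection{Resultants and recombinations}

\begin{prop}\label{prop:key}
Let $\mu\in W_t$ and $Z=\{i:\mu_i=0\}$. If $d(Z\cap J)\ge d(J)/t$ for every block $J$, then $\mu=0$.
\end{prop}

\begin{proof}
Write $S(\mu)=G+R$, where $G\in\kp[x^{\pm1}][y]$ has weights in $[v(F),v(F)+h]$ and $v(R)>v(F)+2ht$. Both have degree at most $d$.

\smallskip
\emph{Step 1: if $\F_i$ divides $G$, then $\mu_i=0$.}
Modulo $\F_i$ we have $S(\mu)\equiv\mu_i\theta F$, by the Leibniz rule. So $\F_i$ divides $\mu_i\theta F-R$. Every term of $R$ has degree at most $d$ and weight greater than $v^+(F)$, so it lies strictly above a point of $N(F)$ on the same vertical line. Hence $v_{\lambda_i}(R)>v_{\lambda_i}(F)$. By (H2), $\theta F_{E_i}\neq0$. If $\mu_i\ne0$, it follows that
$$\In_{\lambda_i}(\mu_i\theta F-R)=\mu_i\,\theta F_{E_i}.$$
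Then $\In_{\lambda_i}\F_i$ divides both $F_{E_i}$ and $\theta F_{E_i}$, contrary to (H2).

\smallskip
\emph{Step 2: removing the common factor.}
Let $D=\gcd(F,G)$ in $\kp[x^{\pm1}][y]$. Put $P=F/D$, $Q=G/D$ and $n=\deg P$. The set $I=\{i:\F_i\mid P\}$ is a union of blocks, and $\mu$ vanishes outside $I$ by Step 1. Suppose that $\mu\ne0$, so that $n\ge1$.

The polynomials $P$ and $Q$ are coprime, have degree at most $n$, and have weights in $[v(P),v(P)+h]$. With $T=R/D$,
$$Q+T=\sum_{i\in I}\mu_i\,\frac P{\F_i}\,\theta\F_i.$$
So $T$ is a polynomial of degree at most $n$, with $v(T)>v(P)+2ht$. Moreover, $Q+T$ is divisible by $A=A_{Z\cap I}$. By hypothesis, $\deg A\ge n/t$. Write $P=AB$.

\smallskip
\emph{Step 3: the resultant.}
Let $Q_1$ and $T_1$ be obtained from $Q$ and $T$ by substituting $x^{\lambda_0}y$ for $y$ and dividing by $x^{v(P)}$. For $\deg Y\le n$, put
$$\Res(X,Y)=\lc(X)^n\prod_{X(\eta)=0}Y(\eta).$$
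This is the Sylvester determinant with $n$ rows of coefficients of $X$ and $\deg X$ rows of coefficients of $Y$.

All exponents of $x$ in $P^\flat$ and $Q_1$ lie in $[0,h]$, and these two polynomials are coprime. So $\Delta=\Res(P^\flat,Q_1)$ is nonzero, and all its exponents are at most $2nh$. On the other hand, $P^\flat=A^\flat B^\flat$ and $Q_1\equiv-T_1\pmod{A^\flat}$, whence
$$\Delta=\Res(A^\flat,-T_1)\,\Res(B^\flat,Q_1).$$
All entries of these two determinants have nonnegative valuation in $x$. In the first one, the $\deg A$ rows coming from $T_1$ have valuation greater than $2ht$. So $\Delta$ has valuation greater than $2ht\deg A\ge2nh$, a contradiction.
\end{proof}

The \emph{pivots} of a subspace of $\kp^s$ are the positions of the first nonzero entries of its nonzero vectors. They index its reduced echelon basis, and a vector of the subspace is determined by its entries at the pivots. We call a vector \emph{binary} if all its entries are $0$ or $1$.

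\begin{cor}\label{cor:basis}
In the reduced echelon basis of $W_t$, every binary vector is some $e_J$, and fewer than $2s/t$ vectors are not binary. If all are binary, the basis consists of all the $e_J$.
\end{cor}

\begin{proof}
Each block $J$ contains a pivot, since $e_J\in W_t$.

Let $\mu$ be a binary basis vector. Subtract $e_J$ from $\mu$ for each block $J$ in which the indices with $\mu_i=1$ carry at least half of $d(J)$. As $t\ge2$, the result is zero by Proposition \ref{prop:key}. So $\mu$ is a sum of vectors $e_J$. It is nonzero at only one pivot, so it is a single $e_J$. This proves the first and last claims.

Let $\rho$ be the number of blocks. In each block $J$, select the $\lceil|J|/t\rceil$ indices with the largest $d_i$. They carry at least $d(J)/t$. By Proposition \ref{prop:key}, a vector of $W_t$ that vanishes at all selected indices is zero. Hence
$$\dim W_t\le\sum_J\lceil|J|/t\rceil<\rho+s/t.$$
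If a block $J$ contains exactly one pivot, the basis vector with that pivot is $e_J$. Since $\nu\le2(\nu-1)$ for $\nu\ge2$, the other blocks contain at most $2(\dim W_t-\rho)<2s/t$ pivots in all.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The algorithm keeps a list $\Dc$ of decided vectors and a list $\Pc$ of pending ones.

\medskip
\noindent\textbf{Algorithm} \texttt{Factor}$(F)$.
\begin{enumerate}[1.]
\item Apply Lemma \ref{lem:coord} and factor the $g_E$.
\item Compute $\F_1,\dots,\F_s$ with precision $8sh$.
\item Set $\Dc=\emptyset$ and $t=2$, and let $\Pc$ be the canonical basis of $\kp^s$.
\item While $\Pc\ne\emptyset$: replace $\Pc$ by the reduced echelon basis of $\langle\Pc\rangle\cap W_t$, move its binary vectors to $\Dc$, and double $t$.
\item Return the content of $F$ and the primitive parts of the $uA_J$, for $e_J\in\Dc$.
\end{enumerate}

\medskip
\noindent$\bullet$ \textbf{Correctness.}
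We show that after round $t$, the set $\Dc\cup\Pc$ is the reduced echelon basis of $W_t$. This is clear for $t=2$. Suppose it holds for $t$. By Corollary \ref{cor:basis}, $\Dc$ consists of vectors $e_J$, and these lie in $W_{2t}$. So
$$W_{2t}=\langle\Dc\rangle\oplus\big(\langle\Pc\rangle\cap W_{2t}\big).$$
The new basis vectors vanish at the pivots of $\Dc$. Their own pivots are among those of $\Pc$, where the vectors of $\Dc$ vanish. So the union is again in reduced echelon form.

By Corollary \ref{cor:basis}, the loop ends at the latest with the first round $t\ge2s$, and $\Dc$ then consists of all the $e_J$. In particular $t<4s$ in every round, so the precision $8sh>2ht$ is sufficient.

Finally, $uA_J=\lc(F/F_J)\,F_J$ is a Laurent polynomial of height at most $\hgt(F/F_J)+\hgt F_J\le h$. It is therefore known exactly from precision $h$, and its primitive part is $F_J$.

\medskip
\noindent$\bullet$ \textbf{Complexity.}
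The degrees of the $g_E$ sum to $r$. In step 2, we expand $F/u$ by a series inversion and apply Theorem \ref{thm:lift}. By \eqref{eq:strip}, this costs $\Ot(dsh)=\Ot(sV)$.

Round $t$ starts with $n\le\min(s,4s/t)$ pending vectors, by Corollary \ref{cor:basis}. For each of them, say $\mu$, put $T_I=\sum_{i\in I}\mu_i(A_I/\F_i)\theta\F_i$. For disjoint $I$ and $I'$,
$$A_{I\cup I'}=A_IA_{I'},\qquad T_{I\cup I'}=T_IA_{I'}+A_IT_{I'},\qquad v(T_I)\ge v(A_I).$$
We apply these formulas along a balanced binary tree, keeping the terms of $A_I$ and $T_I$ of weight at most $v(A_I)+2ht$. By Lemma \ref{lem:arith}, this gives $S(\mu)=uT_{\{1,\dots,s\}}$ up to weight $v(F)+2ht$ in $\Ot(dht)=\Ot(tV)$ operations. For all $n$ vectors, the cost is $\Ot(sV)$.

Let $\varphi(\mu)$ be the list of the $\Oc(tV)$ coefficients of $S(\mu)$ whose vanishing defines $W_t$. Put the matrix with rows $(\varphi(\mu)\,|\,\mu)$, for $\mu\in\Pc$, in reduced echelon form. The rows whose left part is zero give the reduced echelon basis of $\langle\Pc\rangle\cap W_t$. Since $n\le s\le4V$, this costs $\Oc(n^{\omega-1}tV)$. There are $\Oc(\log 2s)$ rounds, so step 4 costs
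$$\Ot(sV)+\Oc\Big(s^{\omega-1}V\sum_{t=2,4,8,\dots}t^{2-\omega}\Big)=\Ot(sV)+\Oc(s^{\omega-1}V).$$

In step 5, a product tree gives $uA_J$ in $\Ot(d(J)h)$ operations. Each of its $d(J)+1$ coefficients is a power of $x$ times a polynomial of degree at most $h$, so its primitive part has the same cost. The content of $F$ is obtained in the same way. Step 5 thus costs $\Ot(dh)=\Ot(V)$.

As $s\le r$, the first bound follows. An operation in $\fp_{p^k}$ costs $\Ot(k)$ operations in $\fp_p$, which gives the second. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{BHKS} K.~Belabas, M.~van Hoeij, J.~Kl\"uners and A.~Steel.
Factoring polynomials over global fields.
\emph{J. Th\'eor. Nombres Bordeaux} 21 (2009), 15--39. arXiv:math/0409510.

\bibitem{BL} J.~Berthomieu and G.~Lecerf.
Reduction of bivariate polynomials from convex-dense to dense, with application to factorizations.
\emph{Math. Comp.} 81 (2012), 1799--1821.

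\bibitem{CRV} X.~Caruso, D.~Roe and T.~Vaccon.
Division and slope factorization of $p$-adic polynomials.
\emph{Proceedings of ISSAC 2016}. arXiv:1602.01303.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}, third edition. Cambridge University Press, 2013.

\bibitem{HN} M.~van Hoeij and A.~Novocin.
Gradual sub-lattice reduction and a new complexity for factoring polynomials.
arXiv:1002.0739, 2010.

\bibitem{Le} G.~Lecerf.
New recombination algorithms for bivariate polynomial factorization based on Hensel lifting.
\emph{Appl. Algebra Engrg. Comm. Comput.} 21 (2010), 151--176.

\bibitem{Ore} \O.~Ore.
Newtonsche Polygone in der Theorie der algebraischen K\"orper.
\emph{Math. Ann.} 99 (1928), 84--117.

\bibitem{St} A.~Storjohann.
\emph{Algorithms for Matrix Canonical Forms}. PhD thesis, ETH Z\"urich, 2000.

\bibitem{We17} M.~Weimann.
Bivariate factorization using a critical fiber.
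\emph{Found. Comput. Math.} 17 (2017). arXiv:1501.03011.

\bibitem{We25} M.~Weimann.
Improvements of convex-dense factorization of bivariate polynomials.
arXiv:2501.06028, 2025.

\end{thebibliography}

\end{document}
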